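\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[Products and sums in the rationals]{A short proof for monochromatic products and sums in the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bowen and Sabok that the pattern $\{x,y,xy,x+y\}$ is partition regular over the nonzero rationals. It consists of a single induction and uses only Gallai's theorem and Ramsey's theorem for triangles.
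\end{abstract}

\maketitle

\section{Introduction}

By Schur's theorem \cite{schur}, the pattern $\{x,y,x+y\}$ appears in a single color whenever the naturals are finitely colored, and restricting to powers of $2$ gives the same for $\{x,y,xy\}$. Hindman \cite{hindman79} asked whether one pair $x,y$ can serve for both patterns. Bowen and Sabok \cite{bs} showed that it can if one colors the rationals. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Bowen, Sabok]\label{main}
If $\Q$ is colored with finitely many colors, then there are positive rationals $x,y$ such that $x$, $y$, $xy$ and $x+y$ all have the same color.
\end{theorem}

The whole proof is contained in Sections \ref{sec:gallai}, \ref{sec:systems} and \ref{sec:triangle}. With a few more lines it gives the stronger forms obtained in \cite{bs}: one $y$ works for infinitely many $x$ (Theorem \ref{infinite}), and the pattern can be enlarged to include progressions and more variables (Theorem \ref{general}).

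Before \cite{bs}, the four-term pattern had been found in large prime fields by Green and Sanders \cite{gs}, and in $2$-colorings of $\N$ by Graham and Hindman \cite{hindman79} and by Bowen \cite{bowen}. Moreira \cite{moreira} had found $\{x,xy,x+y\}$ in all finite colorings of $\N$, following his work with Bergelson on infinite fields \cite{bm}. As observed in \cite{bs}, the rational case also covers fields of large characteristic.

\begin{cor}\label{fields}
Given $r$, there is $p_0$ such that every $r$-coloring of a field of characteristic $0$ or greater than $p_0$ has a monochromatic set $\{x,y,xy,x+y\}$ with $x,y\neq0$.
\end{cor}

We know of three earlier routes to Theorem \ref{main}. The original one combines invariant means, an analysis of multiplicatively thick sets, and an IP$_r^*$ Szemer\'edi theorem \cite{bg} that rests on the density Hales--Jewett theorem. Alweiss \cite{alweiss} gave a combinatorial proof, which finds all subset sums and products of any finite number of rationals. It applies the multidimensional polynomial van der Waerden theorem \cite{bl} inside two nested inductions, with a hierarchy of size bounds chosen in advance. Finally, a recent preprint of OpenAI \cite{openai} announces Hindman's conjecture in $\N$ itself, by an argument that uses nilsequences and the inverse theorem for the Gowers norms.

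The closest of these to our proof is that of Alweiss, and we take the overall plan from him. One first finds numbers $a_1,\ldots,a_n$ such that adding one product of the $a_i$ to another does not change the color of the latter, and then one applies a Ramsey theorem to the products. The idea of reaching such numbers by shifting and rescaling variables is also his. The idea of treating one new factor at a time by a linear recurrence theorem comes from Moreira \cite{moreira}, and the need for that theorem to be uniform in its coefficients is stressed in \cite{bs}.

The new ingredient is a class of conditions on $a_1,\ldots,a_n$ that is closed under the substitutions used to satisfy them. A system of such conditions can be solved by elimination, much like a triangular linear system. Each step rescales a single variable, which occurs linearly, so Gallai's theorem takes the place of the density and polynomial theorems. The coefficients of the conditions are arbitrary functions, so there are no size bounds to track. Theorem \ref{general} shows that the same lemma also yields the full theorem of Alweiss.

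\section{A uniform version of the van der Waerden theorem}\label{sec:gallai}

We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and $\Q_+$ denotes the set of positive rationals. Empty products equal $1$, and a function of no variables is a constant.

We use the finite form of Gallai's classical theorem, also known as the multidimensional van der Waerden theorem (see \cite[Section 2.3]{grs}).

\begin{theorem}[Gallai]\label{gallai}
For all $r,s\in\N$ and every finite $V\subseteq\Z^s$ there is $R\in\N$ such that every $r$-coloring of $[R]^s$ has a monochromatic subset of the form $m+tV$ with $m\in\Z^s$ and $t\in\N$.
\end{theorem}

What matters in the following consequence is that $R$ does not depend on $d_1,\ldots,d_s$.

\begin{cor}\label{vdw}
For all $r,s\in\N$ there is $R\in\N$ with the following property. For every $r$-coloring $\psi$ of $\Q$ and all $d_1,\ldots,d_s\in\Q$ there are $t,m_1,\ldots,m_s\in[R]$ such that $u=\sum_l m_l|d_l|$ satisfies
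$$\psi(u+td_l)=\psi(u)\quad\mbox{for every }l\in[s].$$
\end{cor}

\begin{proof}
Give $m\in[R]^s$ the color $\psi(\sum_l m_l|d_l|)$ and apply Theorem \ref{gallai} to $V=\{0,\pm e_1,\ldots,\pm e_s\}$, where the $e_l$ are the standard basis vectors.
\end{proof}

\section{Solving systems of color conditions}\label{sec:systems}

Fix a coloring $\chi\colon\Q\to[r]$ and $n\in\N$. The unknown is a point $a=(a_1,\ldots,a_n)\in\Q_+^n$.

\begin{definition}\label{def}
Let $1\leq i<k\leq n$.
\begin{itemize}
\item A \textbf{condition of type $(i,k)$} is an equation
$$\chi(\lambda a_i+\mu+\nu a_k)=\chi(\lambda a_i+\mu),$$
where $\lambda,\mu,\nu$ are any $\Q$-valued functions of $a_{i+1},\ldots,a_{k-1}$ with $\lambda>0$.
\item A \textbf{move of type $(i,k)$} is a map $g\colon\Q_+^n\to\Q_+^n$ that replaces
$$a_i\ \mbox{ by }\ a_i+f(a_{i+1},\ldots,a_k)\qquad\mbox{and}\qquad a_k\ \mbox{ by }\ ta_k$$
and fixes the other coordinates. Here $t\in\N$ is a constant and $f\geq0$ is any $\Q$-valued function.
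\end{itemize}
\end{definition}

Conditions of a single type can be satisfied from any starting point, using one of finitely many moves.

\begin{lemma}\label{onetype}
For any finitely many conditions of type $(i,k)$ there is a finite set $G$ of moves of type $(i,k)$ such that for every $a\in\Q_+^n$ some point $g(a)$ with $g\in G$ satisfies all of these conditions.
\end{lemma}

\begin{proof}
Let the conditions have coefficients $\lambda_l,\mu_l,\nu_l$ for $l\in[s]$, and put $d_l=\nu_la_k/\lambda_l$, which is a function of $a_{i+1},\ldots,a_k$. Take $R$ from Corollary \ref{vdw} for $r^s$ colors and $s$ numbers. Let $G$ consist of the moves with $t\in[R]$ and $f=\sum_l m_l|d_l|$, where $m_1,\ldots,m_s\in[R]$.

Now fix $a$, so that $\lambda_l,\mu_l,\nu_l,d_l$ become numbers, and color $v\in\Q$ by
$$\psi(v)=\big(\chi(\lambda_l(a_i+v)+\mu_l)\big)_{l\in[s]}.$$
Corollary \ref{vdw} gives $t,m_1,\ldots,m_s$ and $u$. The corresponding move $g\in G$ sends $a_i$ to $a_i+u$ and $a_k$ to $ta_k$, and it does not change the values of $\lambda_l,\mu_l,\nu_l$. The $l$-th coordinate of the equality $\psi(u+td_l)=\psi(u)$ reads
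$$\chi\big(\lambda_l(a_i+u)+\mu_l+\nu_l\,ta_k\big)=\chi\big(\lambda_l(a_i+u)+\mu_l\big),$$
and this is the $l$-th condition at $g(a)$.
\end{proof}

We can now eliminate the types one at a time.

\begin{lemma}\label{solve}
Every finite system of conditions, of any types, has a solution in $\Q_+^n$.
\end{lemma}

\begin{proof}
We use induction on the number of types that occur. Any point solves the empty system. Otherwise, let $(i,k)$ be the lexicographically least type that occurs, and let $G$ be given by Lemma \ref{onetype} for the conditions of this type.

Let $g\in G$ and let $C$ be one of the remaining conditions, of type $(i',k')$. We claim that ``$g(a)$ satisfies $C$'' is again a condition of type $(i',k')$ on $a$. The move $g$ multiplies each coordinate after the $i$-th by a positive constant. Since $i'\geq i$, the coefficients of $C$ evaluated at $g(a)$ are therefore still functions $\lambda>0$, $\mu$, $\nu$ of $a_{i'+1},\ldots,a_{k'-1}$. There are two cases.
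\begin{itemize}
\item If $i'>i$, then $a_{i'}$ and $a_{k'}$ are only multiplied by positive constants, which we absorb into $\lambda$ and $\nu$.
\item If $i'=i$, then $k'>k$. So $a_{k'}$ is unchanged, and $\lambda a_i$ gains the term $\lambda f(a_{i+1},\ldots,a_k)$. This term is a function of $a_{i+1},\ldots,a_{k'-1}$, and we absorb it into $\mu$.
\end{itemize}

Thus the statements ``$g(a)$ satisfies $C$'', over all $g\in G$ and all remaining $C$, form a finite system with one type fewer. By induction it has a solution $a$. Then every $g(a)$ with $g\in G$ satisfies the remaining conditions, and by the choice of $G$ one of these points also satisfies those of type $(i,k)$.
\end{proof}

\section{The pattern $\{x,y,xy,x+y\}$}

\subsection{Proof of the main theorem}\label{sec:triangle}

By Ramsey's theorem, for every $r$ there is $n$ such that every $r$-coloring of the pairs from $\{0,1,\ldots,n\}$ has a monochromatic triangle.

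\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi\colon\Q\to[r]$ be the coloring and take $n$ as above. For $1\leq i\leq j<k\leq n$, the equation
\begin{equation}\label{system}
\chi(a_i\cdots a_j+a_{j+1}\cdots a_k)=\chi(a_i\cdots a_j)
\end{equation}
is a condition of type $(i,k)$, with $\lambda=a_{i+1}\cdots a_j$, $\mu=0$ and $\nu=a_{j+1}\cdots a_{k-1}$. By Lemma \ref{solve}, some $a\in\Q_+^n$ satisfies all of these equations.

Give each pair $p<q$ from $\{0,1,\ldots,n\}$ the color $\chi(a_{p+1}\cdots a_q)$, and let $i-1<j<k$ be the vertices of a monochromatic triangle. Then
$$x=a_i\cdots a_j,\qquad y=a_{j+1}\cdots a_k,\qquad xy=a_i\cdots a_k$$
have the same color, and by (\ref{system}) so does $x+y$.
\end{proof}

\subsection{Infinitely many $x$}

Bowen and Sabok prove their theorem in a stronger form \cite[Theorem 4.3]{bs}, which we recover as follows.

\begin{theorem}\label{infinite}
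For every finite coloring of $\Q$ there is $y\in\Q_+$ such that $\{x,y,xy,x+y\}$ is monochromatic for arbitrarily large $x\in\Q_+$.
\end{theorem}

\begin{proof}
First we note that, for any functions $F_i\colon\Q_+^{n-i}\to\Q$, the solution in Lemma \ref{solve} can be chosen so that
\begin{equation}\label{growth}
a_i>F_i(a_{i+1},\ldots,a_n)\quad\mbox{for every }i\in[n].
\end{equation}
This follows from the same induction. For the empty system, choose $a_n,a_{n-1},\ldots,a_1$ in turn. In the inductive step, apply the hypothesis with the functions
$$F_i'(a_{i+1},\ldots,a_n)=\max_{g\in G}F_i\big(g(a)_{i+1},\ldots,g(a)_n\big),$$
which are well defined because $g(a)_l$ depends only on $a_l,\ldots,a_n$. Since $g(a)_i\geq a_i$, every $g(a)$ with $g\in G$ then satisfies (\ref{growth}).

Now suppose that for each $y\in\Q_+$ the suitable $x$ are bounded by some $B(y)\in\Q$. Run the proof of Theorem \ref{main} with a solution that satisfies (\ref{growth}) for $F_n=0$ and
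$$F_i=\max\Big\{\frac{B(a_{j+1}\cdots a_k)}{a_{i+1}\cdots a_j}: i\leq j<k\leq n\Big\}\quad\mbox{for }i<n.$$
It produces a monochromatic set $\{x,y,xy,x+y\}$ with $x>B(y)$, a contradiction.
\end{proof}

As in \cite{bs}, the four numbers can be made distinct. Giving $1$ a color of its own forces $y\neq1$, and then it suffices to take $x$ large.

\subsection{Fields of large characteristic}

\begin{proof}[Proof of Corollary \ref{fields}]
A field of characteristic $0$ contains $\Q$, so Theorem \ref{main} applies. For the other case, Theorem \ref{main} and compactness give a finite set $W\subseteq\Q_+$ every $r$-coloring of which has a monochromatic subset $\{x,y,xy,x+y\}$. Let $p_0$ bound the numerators and denominators in $W$. For a prime $p>p_0$, reduction modulo $p$ maps $W$ into $\mathbb{F}_p\setminus\{0\}$ and respects sums and products. Given a coloring of a field of characteristic $p$, pull it back to $W$ and reduce a monochromatic quadruple modulo $p$.
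\end{proof}

\section{Larger patterns}

Lemma \ref{solve} gives more if Ramsey's theorem is replaced by the finite unions theorem. For nonempty $I,J\subseteq\N$ write $I<J$ if $\max I<\min J$. The theorem says that for all $r,m$ there is $n$ such that, for every $r$-coloring of the nonempty subsets of $[n]$, there are nonempty subsets $I_0<\ldots<I_m$ of $[n]$ whose nonempty unions all have the same color. It follows by compactness from Hindman's theorem \cite{hindman74} in the form \cite[Corollary 5.17]{hs}.

\begin{theorem}\label{general}
Let $m\in\N$ and let $H$ be a finite set of functions $\Q_+^d\to\Q$ of various arities $d\geq0$. For every finite coloring of $\Q$ there are $x_0,\ldots,x_m\in\Q_+$ such that all the numbers
$$\prod_{j\in S}x_j+\sum_{j=q+1}^{m}h_j(x_{p+1},\ldots,x_{j-1})\,x_j$$
have the same color. Here $S$ is any nonempty subset of $\{0,\ldots,m\}$, $p=\min S$, $q=\max S$, and each $h_j$ is zero or a member of $H$ of the right arity.
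\end{theorem}

\begin{example}
Taking $S$ to be an interval gives the patterns of \cite[Theorem 5.1]{bs}. In particular, $m=1$ and the constants $1,\ldots,k$ give
$$\{x,\ y,\ xy,\ x+y,\ x+2y,\ \ldots,\ x+ky\}.$$
\end{example}

\begin{example}
If $H$ consists of the constant function $1$ in each arity less than $m$, then the pattern contains all nonempty subset products and all nonempty subset sums of $x_0,\ldots,x_m$. This is the theorem of Alweiss \cite{alweiss}.
\end{example}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\chi\colon\Q\to[r]$ be the coloring, take $n$ from the finite unions theorem, and write $a_I=\prod_{i\in I}a_i$. Consider any nonempty subsets $I_0<\ldots<I_m$ of $[n]$, and any $S$ and $h_{q+1},\ldots,h_m$ as in the statement. Put $x_j=a_{I_j}$ and
$$z_l=\prod_{j\in S}x_j+\sum_{j=q+1}^{l}h_j(x_{p+1},\ldots,x_{j-1})\,x_j\quad\mbox{for }q\leq l\leq m.$$
For $q<l\leq m$, the equation $\chi(z_l)=\chi(z_{l-1})$ is a condition of type $(i,k)$, where $i=\min I_p$ and $k=\max I_l$. Indeed, its coefficients
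$$\lambda=\frac{z_q}{a_i},\qquad \mu=z_{l-1}-z_q,\qquad \nu=\frac{z_l-z_{l-1}}{a_k}$$
depend only on $a_{i+1},\ldots,a_{k-1}$, and $\lambda>0$.

There are finitely many such conditions in all, so by Lemma \ref{solve} some $a\in\Q_+^n$ satisfies them. Color each nonempty $I\subseteq[n]$ by $\chi(a_I)$ and choose $I_0<\ldots<I_m$ by the finite unions theorem. Then all the products $\prod_{j\in S}x_j$ have the same color, and each number in the statement shares it because $\chi(z_m)=\chi(z_{m-1})=\ldots=\chi(z_q)$.
\end{proof}

\section{Open problems}

The proof of Theorem \ref{main} leaves the integers at one point only, the division by $\lambda_l$ in Lemma \ref{onetype}. In view of \cite{openai}, it would be interesting to find a substitute for this step.

\begin{question}
Is there a comparably elementary proof that $\{x,y,xy,x+y\}$ is partition regular over $\N$?
\end{question}

The pattern itself contains no three-term progression, yet our argument needs Gallai's theorem in high dimensions, because every elimination multiplies the number of remaining conditions.

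\begin{question}
Can Theorem \ref{main} be proved by a short argument that uses no form of van der Waerden's theorem?
\end{question}

\begin{thebibliography}{GRS90}

\bibitem[Alw23]{alweiss}
R.~Alweiss, \emph{Monochromatic sums and products over $\Q$}, arXiv:2307.08901, 2023.

\bibitem[BG20]{bg}
V.~Bergelson and D.~Glasscock, \emph{On the interplay between additive and multiplicative largeness and its combinatorial applications}, J. Combin. Theory Ser. A \textbf{172} (2020), 105203.

\bibitem[BL96]{bl}
V.~Bergelson and A.~Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem[BM17]{bm}
V.~Bergelson and J.~Moreira, \emph{Ergodic theorem involving additive and multiplicative groups of a field and $\{x+y,xy\}$ patterns}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 673--692.

\bibitem[Bow25]{bowen}
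M.~Bowen, \emph{Monochromatic products and sums in $2$-colorings of $\N$}, Adv. Math. \textbf{462} (2025), 110095.

\bibitem[BS24]{bs}
M.~Bowen and M.~Sabok, \emph{Monochromatic products and sums in the rationals}, Forum Math. Pi \textbf{12} (2024), e17. Theorem numbers refer to the preprint arXiv:2210.12290.

\bibitem[GRS90]{grs}
R.~L. Graham, B.~L. Rothschild and J.~H. Spencer, \emph{Ramsey theory}, second ed., Wiley, New York, 1990.

\bibitem[GS16]{gs}
B.~Green and T.~Sanders, \emph{Monochromatic sums and products}, Discrete Anal. (2016), Paper No. 5.

\bibitem[Hin74]{hindman74}
N.~Hindman, \emph{Finite sums from sequences within cells of a partition of $\N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem[Hin79]{hindman79}
N.~Hindman, \emph{Partitions and sums and products of integers}, Trans. Amer. Math. Soc. \textbf{247} (1979), 227--245.

\bibitem[HS12]{hs}
N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, second ed., de Gruyter, Berlin, 2012.

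\bibitem[Mor17]{moreira}
J.~Moreira, \emph{Monochromatic sums and products in $\N$}, Ann. of Math. \textbf{185} (2017), 1069--1090.

\bibitem[Ope26]{openai}
OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Sch16]{schur}
I.~Schur, \emph{\"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$}, Jahresber. Deutsch. Math.-Verein. \textbf{25} (1916), 114--117.

\end{thebibliography}

\end{document}
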